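\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\RP}{\mathbf{RP}^2}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\HH}{\operatorname{H}}

\begin{document}

\title{Surface flows with positive stable commutator length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
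We prove that the stable commutator length of a flow on a closed hyperbolic surface is, up to universal multiplicative constants, the highest frequency of a one-sided periodic orbit. In particular, every closed non-orientable hyperbolic surface has diffeomorphisms with zero entropy and positive stable commutator length. The main step is to extend the translation number along an invariant one-sided curve to a quasimorphism defined on all homeomorphisms isotopic to the identity.
\end{abstract}

\section{Introduction}

The \emph{commutator length} $\cl(g)$ of an element of a perfect group is the least number of commutators whose product is $g$, and its \emph{stable commutator length} is $\scl(g) = \lim \cl(g^n)/n$. We study this invariant in the group $\Homeo_0(N)$ of homeomorphisms of a closed surface $N$ that are isotopic to the identity.

Answering a question of Burago, Ivanov and Polterovich \cite{BIP}, Bowden, Hensel and Webb \cite{BHW} showed that $\scl$ does not vanish identically when $N$ is orientable of positive genus. The non-orientable surfaces were then treated by Kimura and Kuno \cite{KK} and by B\"oke \cite{Boke1, Boke2}. Hensel and Le Roux \cite{HLR} gave criteria for positivity on the torus, and Jia and Long \cite{JL} found examples supported in proper subsurfaces.

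These results tie positive stable commutator length to complicated dynamics. The method of \cite{BHW} detects elements that act loxodromically on the fine curve graph. On an orientable surface such an element is pseudo-Anosov relative to a finite invariant set \cite{BHMMW, GM}, and so has positive entropy. As observed in the problem list \cite[Section 7]{NY}, the method also shows that the $n$-th power of such an example is not a product of fewer than linearly many flows. This work leaves open what happens at the other extreme, which we phrase as follows.

\begin{question}
\label{q}
Can an element of $\Homeo_0(N)$ with zero topological entropy have positive stable commutator length? What is the stable commutator length of the time-one map of a flow?
\end{question}

Flows on surfaces have zero entropy \cite{Young}, so the second part contains a test case for the first. Given a vector field $V$ on $N$, let $\nu(V)$ be the supremum of $1/P$, where $P$ ranges over the periods of the \emph{one-sided} closed orbits of $V$. If there are no such orbits, set $\nu(V) = 0$.

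\begin{theorem}
\label{thm:main}
There is a universal constant $\varepsilon > 0$ with the following property. Let $N$ be a closed connected surface with $\chi(N) < 0$, and let $f \in \Homeo_0(N)$ be the time-one map of a $C^1$ vector field $V$. Then
\[ \varepsilon \, \nu(V) \leq \scl(f) \leq \tfrac12 \nu(V). \]
\end{theorem}

So the first part of Question \ref{q} has a positive answer on every closed non-orientable hyperbolic surface. For an explicit example, rotate an embedded M\"obius band along its core, with a speed that decreases to zero near the boundary. Every point is recurrent, the derivatives grow linearly, and the action on the fine curve graph has a fixed vertex. To our knowledge, these are the first examples with zero entropy and positive stable commutator length. The lower bound passes to the group of diffeomorphisms, since it is a subgroup.

The upper bound in Theorem \ref{thm:main} holds on all closed surfaces. The lower bound fails on the projective plane and the Klein bottle, which have periodic flows with one-sided orbits. \\

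The lower bound comes from a statement about the plane. Let $T(x,y) = (x+1,-y)$, and let $M = \R^2/\langle T \rangle$ be the open M\"obius band. Let $G$ be the group of orientation-preserving homeomorphisms of $\R^2$ that commute with $T$. A \emph{core curve} is a one-sided simple closed curve $c \subset M$. Its preimage $\tilde c \subset \R^2$ is a line, which can be parametrized so that $T$ acts by $t \mapsto t+1$. If $g \in G$ preserves $\tilde c$, we write $\rot(g,c)$ for its Poincar\'e translation number on this line.

\begin{theorem}
\label{thm:qm}
There is a homogeneous quasimorphism $\Phi : G \to \R$ such that $\Phi(g) = \rot(g,c)$ whenever $c$ is a core curve and $g$ preserves $\tilde c$.
\end{theorem}

Passing to covers, we get one quasimorphism on $\Homeo_0(N)$ for each one-sided curve of $N$.

\begin{corollary}
\label{cor:indep}
Let $N$ be a closed non-orientable surface with $\chi(N) < 0$. In the space of homogeneous quasimorphisms on $\Homeo_0(N)$, those that vanish on all smooth flows form a subspace of infinite codimension.
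\end{corollary}

The group $G$ is a central extension of $\Homeo_0(M)$ by $\langle T^2 \rangle$, and $\Phi(T^2) = 2$. So Theorem \ref{thm:qm} also shows that the real Euler class of this extension is bounded. In contrast, the Euler classes of the plane, of the torus and of Seifert fibred $3$-manifolds are unbounded \cite{CalegariEuler, Mann}. \\

The difficulty in Theorem \ref{thm:qm} is that a general element of $G$ preserves no curve, and $M$ has no boundary circle on which to measure rotation. We use a hyperbolic graph whose vertices are core curves. Two adjacent curves share an arc, so positions along one can be compared with positions along the other, up to a bounded error. We show that the discrepancy accumulated around a loop is bounded in terms of the length of the loop (Proposition \ref{prop:loops}). Then the method of maximizing paths of Neumann and Reeves \cite{NR} produces $\Phi$.

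Proposition \ref{prop:loops} is the new ingredient. It would be automatic for a cocompact action on a locally finite graph. Here it is not, because non-consecutive curves in a short loop can spiral around each other arbitrarily often. We bound the discrepancy by an alternating sum over all unions of curves in the loop.

Our argument does not give a good value of $\varepsilon$, and on orientable surfaces we say nothing about zero entropy maps that do not come from flows. In view of Theorem \ref{thm:main}, we ask:

\begin{question}
Is the ratio $\scl(f)/\nu(V)$ the same for all flows with $\nu(V) > 0$ on closed hyperbolic surfaces? If so, what is its value?
\end{question}

\textbf{Notation:} Groups act on the left, and PL stands for piecewise linear. We write $S = T^2$, and $\tilde Y$ for the preimage in $\R^2$ of a set $Y \subset M$. The relation $A \approx B$ means that $|A-B|$ is bounded by a universal constant.

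\section{Quasimorphisms and hyperbolic graphs}

\subsection{Quasimorphisms}

A function $\psi$ from a group to $\R$ is a \emph{quasimorphism} if its \emph{defect} $D(\psi) = \sup |\psi(gh) - \psi(g) - \psi(h)|$ is finite. It is \emph{homogeneous} if $\psi(g^n) = n\psi(g)$ for all $n \in \Z$. Every quasimorphism is within $D(\psi)$ of a unique homogeneous one. Homogeneous quasimorphisms are invariant under conjugation and additive on commuting elements. These facts and the next theorem can be found in \cite[Chapter 2]{scl}.

\begin{theorem}[Bavard \cite{Bavard}]
\label{thm:bavard}
A homogeneous quasimorphism satisfies $D(\psi) = \sup_{a,b} |\psi([a,b])|$. In a perfect group, $\scl(g)$ is the supremum of $|\psi(g)|/2D(\psi)$ over all non-zero homogeneous quasimorphisms $\psi$, and is $0$ if there are none.
\end{theorem}

We use two classical properties of surface homeomorphisms. A homeomorphism with compact support in an open disc is a commutator \cite{Anderson}. Moreover, such homeomorphisms generate the group of those that are compactly isotopic to the identity. On a closed surface, a bounded number of them suffices for all elements in a neighbourhood of the identity \cite[Corollary 1.3 and its proof]{EK}.

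The following consequences are well known. The first is due to Kotschick (see \cite[Appendix A]{BHW}), and the second is the displacement argument of \cite{BIP, Kotschick}.

\begin{lemma}
\label{lem:basic}
Let $N$ be a closed surface and $\psi$ a homogeneous quasimorphism on $\Homeo_0(N)$.
\begin{enumerate}
\item $\psi$ is bounded near the identity, and continuous for the uniform topology.
\item If $A \subset N$ is an open annulus, then $\psi$ vanishes on the group $H_A$ of homeomorphisms that are isotopic to the identity with compact support in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ has compact support in an open disc, then all its powers are commutators, so $\psi(g) = 0$. Thus $|\psi| \leq C$ near the identity, for some $C$. If $g_i \to g$ and $n$ is fixed, then $n|\psi(g_i) - \psi(g)| \leq C + D(\psi)$ for large $i$. This gives continuity.

Let $a,b \in H_A$. For every $n$, the pair $(a,b)$ has $n$ conjugates $(a_i,b_i)$ supported in disjoint annuli. Then $n|\psi([a,b])| = |\psi([a_1 \cdots a_n, b_1 \cdots b_n])| \leq D(\psi)$. By Theorem \ref{thm:bavard}, $\psi$ is a homomorphism on $H_A$, and it vanishes on a generating set.
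\end{proof}

\subsection{Weights on hyperbolic graphs}

Graphs are not assumed to be locally finite. We will recognize hyperbolicity by the following criterion.

\begin{theorem}[{Masur--Schleimer \cite{MS}, Bowditch \cite[Proposition 3.1]{Bowditch}}]
\label{thm:guess}
Let $X$ be a connected graph and $R \geq 0$. Suppose that each pair of vertices $x,y$ lies in a connected subgraph $L(x,y)$, so that:
\begin{enumerate}
\item $L(x,y)$ has diameter at most $R$ in $X$ if $d(x,y) \leq 1$;
\item $L(x,y)$ lies in the $R$-neighbourhood of $L(x,z) \cup L(z,y)$, for all $x,y,z$.
\end{enumerate}
Then $X$ is hyperbolic.
\end{theorem}

A \emph{weight} on a graph is a real function on oriented edges with $\omega(y,x) = -\omega(x,y)$. It may be unbounded. For an edge path $P$, we denote by $|P|$ its length and by $\omega(P)$ the sum of the weights of its edges. The next proposition adapts the argument that Neumann and Reeves \cite{NR} gave for central extensions of hyperbolic groups.

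\begin{proposition}
\label{prop:NR}
Let $\omega$ be a weight on a connected hyperbolic graph. Suppose that, for every $k$, it is bounded on closed paths of length at most $k$. Then there are a constant $C$ and an antisymmetric function $\eta$ on pairs of vertices such that:
\begin{enumerate}
\item $|\eta(x,y) + \eta(y,z) - \eta(x,z)| \leq C$ for all $x,y,z$;
\item $|\eta(x,y) - \omega(x,y)| \leq C$ if $x$ and $y$ are adjacent;
\item every automorphism that preserves $\omega$ preserves $\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By hyperbolicity, there is $k$ such that every closed path of positive length has a non-geodesic subpath of length at most $k$ \cite[Chapter III.H.1]{BH}. Replacing this subpath by a geodesic shortens the path, and changes its weight by a bounded amount. So there is $K \geq 1$ with $|\omega(P)| \leq K|P|$ for all closed paths $P$.

Set $m(P) = \omega(P) - 2K|P|$. If $P$ and $Q$ both go from $x$ to $y$, then $\omega(P) \leq \omega(Q) + K|P| + K|Q|$, that is,
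\begin{equation}
\label{eq:score}
m(P) \leq m(Q) + 3K|Q| - K|P|.
\end{equation}
Hence the supremum $F(x,y)$ of $m$ over paths from $x$ to $y$ is finite, and $|F(x,y) - \omega(Q)| \leq 2K|Q|$. Define
\[ \eta(x,y) = \tfrac12 \big( F(x,y) - F(y,x) \big). \]
Items 2 and 3 follow.

Call a path $P$ from $x$ to $y$ \emph{good} if $m(P) > F(x,y) - 1$. Subpaths of good paths are good. Taking $Q$ geodesic in \eqref{eq:score} shows that a good path has length at most $3d(x,y) + 1$. So good paths are uniform quasigeodesics.

Given $x,y,z$, choose a good path for each of the six ordered pairs. By the Morse lemma, all six pass within a uniform distance $R$ of one vertex $o$. A detour to $o$ and back has weight zero, and lowers $m$ by at most $4KR$. Therefore
\[ 0 \leq F(x,y) - F(x,o) - F(o,y) \leq 4KR + 1, \]
and likewise for the other five pairs. It follows that $\eta(x,y)$ is uniformly close to $\eta(x,o) - \eta(y,o)$, and likewise for $(y,z)$ and $(x,z)$. This gives Item 1.
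\end{proof}

\section{The graph of core curves}
\label{s:graph}

In this section and the next, all curves, arcs and discs in $M$ are PL. We denote by $G_{PL}$ the group of PL elements of $G$. The one-point compactification of $M$ is $\RP$. Every core curve generates $\pi_1(M)$, and any two core curves meet, because their intersection number is odd.

\subsection{Disc moves}

\begin{definition}
Let $c$ be a core curve, and let $E \subset M$ be a closed disc such that $E \cap c$ is a non-degenerate arc of $\partial E$. Replacing this arc by the complementary arc of $\partial E$ gives a core curve $c'$. We say that $c$ and $c'$ differ by a \emph{disc move}. The graph $X$ has the core curves as vertices, and the disc moves as edges.
\end{definition}

This is a variant of the fine curve graphs of \cite{BHW, KK, Boke2}. It is connected. Indeed, small disc moves make two given curves transverse. If they then meet more than once, they form an innermost bigon \cite{HS}, which a disc move removes. If they meet once, they cobound a disc with two boundary points identified. This is swept out by three disc moves, one in the middle and one at each corner.

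\begin{lemma}
\label{lem:orbits}
For every $m$, there are finitely many $G_{PL}$-orbits of pairs $(c,c')$ of core curves such that $c \cap c'$ has at most $m$ components. In particular, there is a constant $R_m$ with $d(c,c') \leq R_m$ for all such pairs.
\end{lemma}

\begin{proof}
The union $c \cup c'$ is a connected graph with a bounded number of branch points, each of valence at most four. Since it contains a core curve, its complementary regions in $M$ are open discs and one annulus containing the end. So the pair is determined up to a PL homeomorphism of $M$ by combinatorial data of bounded size. A homeomorphism of $M$ that acts trivially on $\pi_1(M)$ has a lift in $G$. Thus the image of $G_{PL}$ has index two in the group of PL homeomorphisms of $M$.
\end{proof}

A finite graph in $M$ is \emph{even} if it contains no core curve.

\begin{lemma}
\label{lem:even}
Let $Y \subset M$ be a finite graph, and $Z \subset Y$ an even subgraph such that $Y \setminus Z$ consists of at most $m$ disjoint open arcs. Then some core curve avoids $Z$ and meets each of these arcs at most once. In particular, any two core curves contained in $Y$ are at distance at most $2R_m$.
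\end{lemma}

\begin{proof}
The generator of $\HH^1(\RP;\Z/2)$ vanishes on $Z$. By duality, there is a one-sided simple closed curve in $\RP \setminus Z$. We may take it in $M$ and transverse to $Y$. Among such curves, let $e$ meet $Y$ in the fewest points.

Suppose that $e$ meets one of the open arcs twice, and let $v$ be the subarc between two consecutive intersection points. One of the two cycles of $e \cup v$ that contain $v$ is one-sided. Pushing it off $v$, we get a core curve that avoids $Z$ and crosses $Y$ at most once near $v$. This contradicts the choice of $e$.
\end{proof}

\subsection{Bicorns}

We prove hyperbolicity by the bicorn method of Przytycki and Sisto \cite{PS}, in a form close to that of Rasmussen \cite{Rasmussen}.

\begin{definition}
Let $c,c'$ be core curves. The set $B(c,c')$ of \emph{bicorns} consists of $c$, $c'$, and all core curves $a \cup b$, where $a \subset c$ and $b \subset c'$ are non-degenerate arcs that meet exactly in their two endpoints.
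\end{definition}

\begin{lemma}
\label{lem:connected}
Every $e \in B(c,c')$ is joined to $c'$ by a sequence in $B(c,c')$ whose consecutive terms are at distance at most $R_1$.
\end{lemma}

\begin{proof}
Suppose first that $e = c$. If $c \cap c'$ is connected, we are done. Otherwise, the closure of a component of $c' \setminus c$ is an arc. Together with one of the two arcs of $c$ between its endpoints, it forms a bicorn that meets $c$ in an arc.

So we may assume that $e = a \cup b \neq c'$, with common endpoints $p,q$. Triangulate $M$ so that $c,c',a,b$ are subcomplexes. We induct on the number of edges of $a$.

Follow $c'$ beyond the endpoint $q$ of $b$. If the next edge belongs to $a$, transfer it from $a$ to $b$. Otherwise, continue until the first return to $a$. This gives an arc $v \subset c'$ from $q$ to a point $r \in a \setminus \{q\}$, with interior disjoint from $e$. If $r = p$, then $c' = b \cup v$ meets $e$ in an arc. If not, $r$ divides $a$ into arcs $[p,r]$ and $[r,q]$. The cycles $b \cup v \cup [p,r]$ and $v \cup [r,q]$ add up to $e$ modulo $2$, so one of them is a core curve. It is a bicorn with a shorter arc in $c$, and it meets $e$ in an arc.
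\end{proof}

\begin{lemma}
\label{lem:slim}
Let $c,c',c''$ be core curves. Every $e \in B(c,c')$ is within $2R_4$ of $B(c,c'') \cup B(c'',c')$.
\end{lemma}

\begin{proof}
We may assume that $e = a \cup b$. Triangulate $M$ so that $a,b,c''$ are subcomplexes. Let $v$ be a connected subcomplex of $c''$, with as few edges as possible, such that $a \cup v$ or $b \cup v$ is not even. By symmetry, assume that $a \cup v$ is not even.

The homology of $a \cup v$ is generated by cycles $v' \cup a'$, where $v'$ is the closure of a component of $v \setminus a$, and $a' \subset a$ is an arc, a point or empty. In the last two cases $v' = c''$. One of these cycles is a core curve $e'$, and $e' \in B(c,c'')$. By minimality $v = v'$, so $v$ meets $a$ in at most two points.

Let $v^-$ be obtained from $v$ by deleting the interior of one edge, chosen at an end if $v$ is an arc. By minimality again, $Z = b \cup v^-$ is even. Its complement in $Y = a \cup b \cup v$ consists of at most four open arcs: three in $a$, and the deleted edge. Since $e,e' \subset Y$, Lemma \ref{lem:even} applies.
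\end{proof}

\begin{proposition}
\label{prop:hyp}
The graph $X$ is hyperbolic.
\end{proposition}

\begin{proof}
Let $L(c,c')$ be the subgraph spanned by the $R_1$-neighbourhood of $B(c,c')$. It is connected by Lemma \ref{lem:connected}. If $d(c,c') \leq 1$, then $c$ and $c'$ are the only core curves in $c \cup c'$, so $L(c,c')$ has bounded diameter. The remaining hypothesis of Theorem \ref{thm:guess} is Lemma \ref{lem:slim}.
\end{proof}

\section{The structure of short loops}

\subsection{Pointed curves}

For a core curve $c$, order the line $\tilde c$ so that $T$ moves points forward. A \emph{pointed curve} is a pair $x = (c,p)$ with $p \in \tilde c$. It determines the function
\[ h_x : \tilde c \to \Z, \qquad h_x(q) = \max\{ n : S^n p \leq q \}. \]
Let $\widehat X$ be the graph whose vertices are the pointed curves, two of them being adjacent if their curves are equal or adjacent in $X$. It is connected and quasi-isometric to $X$, hence hyperbolic.

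Let $x = (c,p)$ and $x' = (c',p')$ be adjacent. The orders of $\tilde c$ and $\tilde c'$ agree on $\tilde c \cap \tilde c'$, because a disc move replaces disjoint subarcs of $\tilde c$ by arcs with the same endpoints. The function $h_x - h_{x'}$ on $\tilde c \cap \tilde c'$ is $S$-invariant. If $q \leq q' < Sq$, then each of $h_x, h_{x'}$ increases by $0$ or $1$ from $q$ to $q'$. So any two values of $h_x - h_{x'}$ differ by at most $1$.

\begin{definition}
We let $\omega(x,x')$ be the average of the largest and smallest values of $h_x - h_{x'}$.
\end{definition}

This is a $G_{PL}$-invariant weight on $\widehat X$. Evaluating at $p'$, we see that
\begin{equation}
\label{eq:same}
\big| \omega((c,p),(c,p')) - h_{(c,p)}(p') \big| \leq \tfrac12.
\end{equation}
The aim of this section is the following estimate.

\begin{proposition}
\label{prop:loops}
Every closed path $P$ of length $k$ in $\widehat X$ satisfies $|\omega(P)| \leq k2^k$.
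\end{proposition}

\subsection{Outer boundaries}

Fix a triangulation of $M$, and lift it to $\R^2$. A \emph{side} is a pair consisting of an edge of the lifted triangulation and one of the two triangles that contain it. In this subsection, all core curves are subcomplexes.

Let $Y$ be a non-empty finite union of core curves. It is connected, since any two core curves meet. Its complementary region containing the end of $M$ is an annulus. The preimage of this annulus has two components, exchanged by $T$, and we let $U(Y)$ be the upper one. Let $W(Y)$ be the set of sides whose edge lies in $\tilde Y$ and whose open triangle lies in $U(Y)$.

Cutting $\R^2$ along $\tilde Y$ turns $U(Y)$ into a closed half-plane, whose boundary is tiled by the elements of $W(Y)$. We order $W(Y)$ along this boundary, so that $S$ acts as a forward shift. For a single curve $c$, the set $W(c)$ consists of the upper sides of the edges of $\tilde c$, in their usual order.

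\begin{lemma}
\label{lem:order}
If $Y \subset Y'$, then the orders of $W(Y)$ and $W(Y')$ agree on $W(Y) \cap W(Y')$.
\end{lemma}

\begin{proof}
Given distinct sides $s,s'$ in the intersection, draw disjoint embedded rays in $U(Y') \subset U(Y)$ that start at $s$ and $s'$ and eventually go vertically upwards. Each ray separates each of the two half-planes. In either order, $s < s'$ if and only if the first ray ends up to the left of the second.
\end{proof}

The intersection in Lemma \ref{lem:order} can be empty, since two core curves can surround a third. This cannot happen when the two curves are adjacent.

\begin{lemma}
\label{lem:visible}
Let $c,c'$ be equal or adjacent in $X$.
\begin{enumerate}
\item The set $W(c) \cap W(c') \cap W(c \cup c')$ is non-empty.
\item For every $Y$ as above, $W(Y) \cap W(Y \cup c \cup c')$ is non-empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the disc of the move, or $E = \emptyset$ if $c = c'$. The complement $M \setminus (c \cup E)$ is connected, so it is the outer region of $c \cup c'$. Thus every triangle of $M$ that is not in $E$ has a lift in $U(c \cup c')$. For Item 1, apply this to a triangle containing an edge of $c \cap c'$.

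For Item 2, put $Y' = Y \cup c \cup c'$, and suppose that no triangle of $U(Y')$ has an edge in $\tilde Y$. Then, starting in a triangle of $U(Y')$ and crossing an edge that is not in $\tilde c \cup \tilde c'$, we remain in $U(Y')$. So $U(Y')$ contains all triangles of $U(c \cup c')$. It follows that no triangle of $M$ outside $E$ has an edge in $Y$. Hence $Y \subset E$, which is impossible because $Y$ contains a core curve.
\end{proof}

\subsection{An alternating sum}

\begin{proof}[Proof of Proposition \ref{prop:loops}]
We may assume that $k \geq 3$. Let $x_i = (c_i,p_i)$, for $i \in \Z/k$, be the successive vertices of $P$. Triangulate $M$ so that each $c_i$ is a subcomplex and each $p_i$ projects to a vertex. For a non-empty set $I \subset \Z/k$, let
\[ W_I = W \Big( \bigcup_{i \in I} c_i \Big). \]
Choose $s_I \in W_I$, and define $h_I(s) = \max\{ n : S^n s_I \leq s \}$ on $W_I$. For $I = \{i\}$ we choose the side that begins at $p_i$. Then $h_{\{i\}}(s)$ is the value of $h_{x_i}$ at the midpoint of the edge of $s$.

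We abbreviate $I \cup \{j\}$ to $I + j$. Let $I \neq \emptyset$ and $j \notin I$. By Lemma \ref{lem:visible} with $c = c' = c_j$, the set $W_I \cap W_{I+j}$ is non-empty. By Lemma \ref{lem:order}, and the argument used to define $\omega$, any two values of $h_{I+j} - h_I$ on this set differ by at most $1$. Let $t(I,j)$ be one of these values. We also set $t(\emptyset,j) = 0$.

For $i \in \Z/k$ write $i' = i+1$. For a set $I$ that contains neither $i$ nor $i'$, define
\[ \kappa(I,i) = t(I,i) + t(I+i,i') - t(I+i',i) - t(I,i'). \]

\begin{claim}
\label{claim:kappa}
If $I \neq \emptyset$, then $|\kappa(I,i)| \leq 4$. Moreover $|\kappa(\emptyset,i) + \omega(x_i,x_{i'})| \leq 3$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $I \neq \emptyset$. Item 2 of Lemma \ref{lem:visible} gives a side $s \in W_I \cap W_{I+i+i'}$. It also belongs to $W_{I+i}$ and $W_{I+i'}$. Each of the four terms of $\kappa(I,i)$ is within $1$ of the corresponding difference of functions, evaluated at $s$. These four differences cancel.

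For the second statement, Item 1 gives a side $s \in W_{\{i\}} \cap W_{\{i'\}} \cap W_{\{i,i'\}}$. Then $\kappa(\emptyset,i)$ is within $2$ of $h_{\{i'\}}(s) - h_{\{i\}}(s)$, which is within $\frac12$ of $-\omega(x_i,x_{i'})$.
\end{proof}

Now put $A_i = \sum_{J \not\ni i} (-1)^{|J|} t(J,i)$. Let $I$ range over the sets that contain neither $i$ nor $i'$. Separating the sets $J$ according to whether they contain the other index, we obtain
\[ \sum_I (-1)^{|I|} \big( t(I,i) - t(I+i',i) \big) = A_i, \qquad
\sum_I (-1)^{|I|} \big( t(I,i') - t(I+i,i') \big) = A_{i'}. \]
Therefore $\sum_I (-1)^{|I|} \kappa(I,i) = A_i - A_{i+1}$. Summing over $i \in \Z/k$ gives
\[ \sum_i \kappa(\emptyset,i) = - \sum_i \sum_{I \neq \emptyset} (-1)^{|I|} \kappa(I,i). \]
By Claim \ref{claim:kappa}, we conclude that $|\omega(P)| \leq 3k + 4k(2^{k-2} - 1) \leq k2^k$.
\end{proof}

The cancellation has a geometric explanation. The pairs $(I,i)$ index squares in the $k$-dimensional cube, and these squares form a closed orientable surface, first described by Coxeter \cite{Coxeter}. The path $P$ corresponds to the loop around the vertex $\emptyset$, and this loop bounds the rest of the surface.

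\section{Proof of Theorem \ref{thm:qm}}

By Propositions \ref{prop:hyp} and \ref{prop:loops}, we can apply Proposition \ref{prop:NR} to $(\widehat X, \omega)$. We obtain an antisymmetric $G_{PL}$-invariant function $\eta$ on pairs of pointed PL curves. Using \eqref{eq:same}, it satisfies
\begin{equation}
\label{eq:eta}
\eta(x,z) \approx \eta(x,y) + \eta(y,z), \qquad \eta((c,p),(c,p')) \approx h_{(c,p)}(p').
\end{equation}

It remains to pass from PL homeomorphisms to arbitrary ones. Let $\mathcal E$ be the space of embeddings $\alpha : \R \to \R^2$ with $\alpha(t+1) = T\alpha(t)$, with the uniform metric. These are the parametrized lifts of topological core curves. Let $\alpha_0(t) = (t,0)$. We call $\alpha$ \emph{polygonal} if its image is PL, and in this case $[\alpha]$ denotes the pointed curve $(\alpha(\R)/\langle T \rangle, \alpha(0))$.

\begin{proposition}
\label{prop:close}
If $\alpha \in \mathcal E$ is polygonal and within $1/100$ of $\alpha_0$, then $\eta([\alpha_0],[\alpha]) \approx 0$.
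\end{proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{thm:qm}]
Simple closed curves in surfaces are tame, and homeomorphisms of surfaces are locally uniform limits of PL homeomorphisms \cite{Moise}. Hence $G$ acts transitively on $\mathcal E$, the subgroup $G_{PL}$ is dense in $G$, and polygonal elements are dense in $\mathcal E$. (For transitivity, the orientation can be corrected by the reflection $(x,y) \mapsto (x,-y)$, which commutes with $T$ and fixes $\alpha_0$.)

Let $\alpha \in \mathcal E$. Some $g \in G_{PL}$ takes a neighbourhood of $\alpha$ into the ball of radius $1/100$ around $\alpha_0$. By Proposition \ref{prop:close}, \eqref{eq:eta} and invariance, $\eta([\beta],[\beta']) \approx 0$ for all polygonal $\beta,\beta'$ in this neighbourhood. Define
\[ \bar\eta(\alpha,\alpha') = \limsup \, \eta([\beta],[\beta']), \]
as the pair of polygonal elements $(\beta,\beta')$ tends to $(\alpha,\alpha')$. By what we just proved, this is finite, and $\bar\eta(\alpha,\alpha') \approx \eta([\beta],[\beta'])$ whenever $(\beta,\beta')$ is close enough to $(\alpha,\alpha')$. Approximating curves by polygonal ones and $g \in G$ by elements of $G_{PL}$, we get
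\[ \bar\eta(\alpha,\alpha'') \approx \bar\eta(\alpha,\alpha') + \bar\eta(\alpha',\alpha''), \qquad
\bar\eta(\alpha',\alpha) \approx -\bar\eta(\alpha,\alpha'), \qquad
\bar\eta(g\alpha,g\alpha') \approx \bar\eta(\alpha,\alpha'). \]
Consequently $\phi_\alpha(g) = 2\bar\eta(\alpha,g\alpha)$ is a quasimorphism on $G$, and $\phi_\alpha \approx \phi_{\alpha'}$ for all $\alpha,\alpha'$. Let $\Phi$ be their common homogenization.

Suppose that $g$ preserves $\tilde c = \alpha(\R)$. Then $g\alpha = \alpha \circ u$, where $u$ is a homeomorphism of $\R$ that commutes with $t \mapsto t+1$. Fix $n$, and take a polygonal $\beta$ sufficiently close to $\alpha$. Then $\beta \circ u^n$ is equally close to $g^n\alpha$, and has the same image as $\beta$. By \eqref{eq:eta},
\[ \phi_\alpha(g^n) \approx 2\eta([\beta],[\beta \circ u^n]) \approx 2\lfloor u^n(0)/2 \rfloor \approx u^n(0). \]
Dividing by $n$ and passing to the limit gives $\Phi(g) = \rot(g,c)$.
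\end{proof}

\subsection{Proof of Proposition \ref{prop:close}}

\begin{claim}
\label{claim:share}
Let $c,c'$ be PL core curves that contain a common open arc $u$, such that $(c \cup c') \setminus u$ is even. Then $\eta((c,q),(c',q)) \approx 0$ for every $q \in \tilde u$.
\end{claim}

\begin{proof}
By Lemma \ref{lem:even}, some core curve $e$ meets $c \cup c'$ in exactly one point, which lies in $u$. Let $r$ be the lift of this point in the component of $\tilde u$ that contains $q$. By Lemma \ref{lem:orbits}, there are finitely many $G_{PL}$-orbits of triples consisting of two core curves meeting once and a lift of their common point. Hence $\eta((c,r),(e,r)) \approx 0$ and $\eta((e,r),(c',r)) \approx 0$. On both $\tilde c$ and $\tilde c'$ we have $T^{-1}q < r < Tq$. The claim now follows from \eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:close}]
Let $c_0$ and $c$ be the core curves of $\alpha_0$ and $\alpha$. We build a curve that shares a long arc with each of them. Put $u_0 = \alpha_0([-\frac15,\frac15])$ and $u_1 = \alpha([\frac3{10},\frac7{10}])$. Choose an embedded arc $v_0$ from $\alpha_0(\frac15)$ to $\alpha(\frac3{10})$ in the connected graph
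\[ \alpha_0([\tfrac15,\tfrac14]) \; \cup \; [\alpha_0(\tfrac14),\alpha(\tfrac14)] \; \cup \; \alpha([\tfrac14,\tfrac3{10}]), \]
where the middle term is a straight segment. In the same way, using a segment at the parameter $\frac34$, choose an embedded arc $v_1$ from $\alpha(\frac7{10})$ to $\alpha_0(\frac45)$.

Comparing first coordinates, and using that $\alpha$ is injective, we see that $u_0 \cup v_0 \cup u_1 \cup v_1$ projects to a simple closed curve $e$ in $M$. It is a core curve, as its lift joins $\alpha_0(-\frac15)$ to $T\alpha_0(-\frac15)$.

After removing the interior of the image of $u_0$, the graph $c_0 \cup e$ avoids the image of the vertical line $\{0\} \times \R$. After removing the interior of the image of $u_1$, the graph $e \cup c$ avoids the image of $\{\frac12\} \times \R$. So both remainders are even. Consider the sequence of pointed curves
\[ [\alpha_0] = (c_0,\alpha_0(0)), \quad (e,\alpha_0(0)), \quad (e,\alpha(\tfrac12)), \quad (c,\alpha(\tfrac12)), \quad (c,\alpha(0)) = [\alpha]. \]
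The function $\eta$ is universally bounded on the first and third steps by Claim \ref{claim:share}, and on the other two by \eqref{eq:eta}. Adding up the four steps proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The lower bound}

Let $N$ be a closed connected surface with $\chi(N) < 0$. Since $\pi_1(N)$ has trivial centre, each $f \in \Homeo_0(N)$ has a unique lift $\tilde f$ to the universal cover that commutes with all deck transformations. It is obtained by lifting any isotopy from the identity, and $f \mapsto \tilde f$ is a homomorphism.

Let $c \subset N$ be an oriented one-sided simple closed curve, represented by a deck transformation $\gamma$. For a hyperbolic metric on $N$, the map $\gamma$ is a glide reflection. So we may identify the universal cover with $\R^2$ in such a way that $\gamma = T$. Then $M$ covers $N$, the curve $c$ lifts to a core curve, and $\tilde f \in G$. Define
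\[ \Phi_c(f) = \Phi(\tilde f). \]
This is a homogeneous quasimorphism on $\Homeo_0(N)$, of defect at most $D(\Phi)$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $c$ be a one-sided closed orbit of $V$ with period $P$, oriented by $V$. The lifted flow preserves $\tilde c$, and its time-$P$ map agrees with $T$ on this line. Theorem \ref{thm:qm} gives $\Phi_c(f) = 1/P$. By Theorem \ref{thm:bavard}, we can take $\varepsilon = 1/(2D(\Phi))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
Fix a hyperbolic metric on $N$. There are infinitely many one-sided simple closed geodesics, and we orient each of them. For each such geodesic $c$, choose a smooth vector field supported in a tubular neighbourhood of $c$, for which $c$ is an orbit of period $1$. Let $\tau_c$ be its time-one map, so that $\Phi_c(\tau_c) = 1$. It suffices to show that $\Phi_c(\tau_{c'}) = 0$ for $c' \neq c$.

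In the cover $M$ associated to $c$, the tubular neighbourhood of $c'$ lifts to a locally finite union of disjoint infinite strips. Fix $n$. Cut off the lifted vector field outside a large compact set, so that its time-$n$ map is unchanged on the closed lift of $c$. This yields an element $g \in G$ that agrees with $\tilde\tau_{c'}^{\,n}$ on $\tilde c$, so $\Phi(g^{-1}\tilde\tau_{c'}^{\,n}) = 0$.

The new field is supported in finitely many disjoint closed discs in $M$. Their complement contains a core curve, whose preimage is fixed pointwise by $g$. Thus $\Phi(g) = 0$ as well. It follows that $n|\Phi_c(\tau_{c'})| \leq D(\Phi)$ for every $n$.
\end{proof}

\subsection{The upper bound}

Now $N$ is any closed surface. Fix a homogeneous quasimorphism $\psi$ on $\Homeo_0(N)$, and write $\psi(V)$ for its value on the time-one map of a $C^1$ vector field $V$. If $C^1$ fields $V_n$ converge uniformly to $V$, then their time-one maps converge uniformly, and so $\psi(V_n) \to \psi(V)$ by Lemma \ref{lem:basic}.

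Call $V$ \emph{simple} if its non-wandering set consists of finitely many zeros and closed orbits. Morse--Smale fields are simple, and by theorems of Peixoto and Pugh they are $C^1$-dense on every closed surface, orientable or not (see \cite{Pugh} and \cite[Chapter 4]{PdM}).

\begin{lemma}
\label{lem:cutoff}
Let $V$ be simple, and let $\rho : N \to [0,1]$ be a smooth function equal to $1$ near the closed orbits. Then $\psi(\rho V) = \psi(V)$.
\end{lemma}

\begin{proof}
The field $\rho V$ is a uniform limit of fields $\rho_n V$, where $\rho_n$ is smooth, positive, and equal to $1$ near both the closed orbits and the zeros. By continuity, we may assume that $\rho$ itself has these properties.

Let $f^t$ and $g^t$ be the flows of $V$ and $\rho V$. The closure of $\{\rho \neq 1\}$ is a compact set of wandering points, so all orbits spend a uniformly bounded time in it. Hence
\[ g^n(x) = f^{n + u_n(x)}(x), \qquad u_n(x) = \int_0^n \big( \rho(g^t(x)) - 1 \big) \, dt, \]
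where the continuous functions $u_n$ are bounded independently of $n$.

For $s \in [0,1]$, put $h_s(x) = f^{s u_n(x)}(x)$, so that $h_1 = f^{-n}g^n$. On the orbit $r \mapsto f^r(x)$, the map $h_s$ is induced by $r \mapsto r + s u_n(f^r(x))$. For $s = 1$ this is an increasing homeomorphism of $\R$, and so the same is true for all $s \in [0,1]$. It commutes with translation by any period of the orbit. Therefore $h_s$ is a continuous bijection of $N$, and hence a homeomorphism.

The map $h_{s'}h_s^{-1}$ moves points along orbits for a time at most $|s'-s| \sup|u_n|$. Thus $f^{-n}g^n$ is a product of elements of any given neighbourhood of the identity, with a number of factors that does not depend on $n$. By Lemma \ref{lem:basic}, $\psi(f^{-n}g^n)$ is bounded. Homogeneity gives $\psi(f^1) = \psi(g^1)$.
\end{proof}

\begin{lemma}
\label{lem:simple}
If $V$ is simple, then $|\psi(V)| \leq \nu(V) D(\psi)$.
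\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cutoff} with $\rho$ supported in the interiors of disjoint tubular neighbourhoods of the closed orbits. The time-one map of $\rho V$ is a product of commuting factors, one for each neighbourhood. By Lemma \ref{lem:basic}, $\psi$ vanishes on the factors supported in annuli. So $\psi(V) = \psi(g)$, where $g$ is the product of the factors supported in M\"obius bands $B_1, \ldots, B_m$.

Identify $B_j$ with $(\R \times [-1,1])/\langle T \rangle$, so that the flow moves along the closed orbit $y = 0$ at constant speed $\nu_j \leq \nu(V)$. Let $H$ be the group of homeomorphisms of $\R$ that commute with integer translations. Each $a \in H$ extends to a homeomorphism of $B_j$, isotopic to the identity relative to the boundary, by the formula
\[ (x,y) \mapsto \big( (1-|y|)a(x) + |y|x, \; y \big). \]

Fix $n$, and let $k$ be the least integer with $2k - 1 > n\nu(V)$. A translation of size less than $2k-1$ is a product of $k$ commutators in $H$ \cite{EHN}. Apply this to the translation by $n\nu_j$ for each $j$, and extend the entries of the commutators to the bands. As the bands are disjoint, we obtain
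\[ g^n = [a_1,b_1] \cdots [a_k,b_k] \, r_1 \cdots r_m \]
in $\Homeo_0(N)$. Here $r_j$ is supported in $B_j$, and has a lift to $\R \times [-1,1]$ that fixes the lines $y = -1, 0, 1$ pointwise.

Cutting $B_j$ along its core, $r_j$ becomes a homeomorphism of the annulus $(\R \times [0,1])/\langle S \rangle$. It is isotopic to the identity relative to the boundary, since it has a lift that fixes both boundary lines. Squeezing $[0,1]$ to $[\delta,1-\delta]$ and letting $\delta \to 0$, we see that $r_j$ is a uniform limit of elements of $H_A$, where $A$ is the interior of this annulus. So $\psi(r_j) = 0$ by Lemma \ref{lem:basic}, and $\psi(r_1 \cdots r_m) = 0$ because the $r_j$ commute.

Each commutator contributes at most $D(\psi)$, and so does each of the $k$ multiplications. Thus $n|\psi(g)| \leq 2kD(\psi) \leq (n\nu(V) + 3)D(\psi)$. Now let $n \to \infty$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
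Choose simple fields $V_n$ converging to $V$. We check that $\limsup \nu(V_n) \leq \nu(V)$. Suppose that, along a subsequence, $V_n$ has a one-sided closed orbit of period $P_n$, with $P_n \to P < \infty$. After passing to a further subsequence, these loops converge uniformly to a closed trajectory of $V$ of duration $P$. The limit loop reverses orientation, so it is not constant, and it covers a one-sided closed orbit of period at most $P$. Hence $1/P \leq \nu(V)$.

By continuity and Lemma \ref{lem:simple}, we get $|\psi(V)| \leq \nu(V)D(\psi)$. Since $\psi$ was arbitrary, Theorem \ref{thm:bavard} gives $\scl(f) \leq \frac12\nu(V)$.
\end{proof}

\end{document}
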